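\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Brooks' theorem for signed graphs of odd maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-coloring of a signed graph places its vertices on a circle of circumference $r$, keeping each vertex at distance at least $1$ from its negative neighbors and from the antipodes of its positive neighbors. The least such $r$ is the circular chromatic number $\chi_c$. Naserasr and Zhou proved that $\chi_c\le\frac{10}{3}$ for connected signed simple graphs of maximum degree $3$ other than $(K_4,-)$, and asked for the best bound when the maximum degree $\Delta$ is a larger odd number.

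We extend their theorem to every odd $\Delta\ge3$. A connected signed simple graph of maximum degree at most $\Delta$ satisfies $\chi_c\le\Delta+\frac13$, with two exceptions up to switching: $(K_{\Delta+1},-)$ and, for $\Delta=5$, the signed $K_6$ whose positive triangles triangulate the projective plane. Both exceptions have $\chi_c=\Delta+1$. For odd $\Delta\ge3\cdot10^9$ we lower the bound to $\Delta$, which is best possible. This answers the question for all but finitely many $\Delta$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{signed graph} $\widehat G=(G,\sigma)$ is a graph $G$ with a sign $\sigma(e)\in\{+,-\}$ on each edge, and $(G,-)$ is the one whose edges are all negative. The sign of a cycle is the product of the signs of its edges. To \emph{switch} a vertex is to change the signs of the edges at it. Two signatures of $G$ differ by switchings exactly when they give every cycle the same sign \cite{Z82}. We write $\widehat G\cong\widehat G'$ when the two signed graphs are isomorphic after switching.

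Circular colorings of signed graphs, in the sense used here, were introduced by Naserasr, Wang and Zhu \cite{NWZ21}. Our sign convention is that of \cite{NZ25}.

\begin{definition}
For $r\ge2$, a \emph{circular $r$-coloring} of $(G,\sigma)$ is a map $f:V(G)\to\R/r\Z$ such that $f(u)$ is at distance at least $1$ from $f(v)$ when $uv$ is a negative edge, and from the \emph{antipode} $f(v)+\frac r2$ when $uv$ is a positive edge. The \emph{circular chromatic number} $\chi_c(G,\sigma)$ is the infimum of the values $r$ for which such a map exists.
\end{definition}

Switching $v$ amounts to replacing $f(v)$ by its antipode, so $\chi_c$ is invariant under switching. Moreover, $\chi_c(G,-)$ is the usual circular chromatic number of $G$.

\subsection{Brooks type theorems}

By Brooks' theorem \cite{B41}, a connected graph of maximum degree at most $\Delta\ge3$ is $\Delta$-colorable unless it is $K_{\Delta+1}$. M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera proved a signed version, which Schweser and Stiebitz \cite{SS17} extended to list colorings. In terms of $\chi_c$ it reads as follows.

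\begin{theorem}[\cite{MRS16}]
Let $\Delta\ge4$ be even. If $\widehat G$ is connected, has maximum degree at most $\Delta$, and $\widehat G\not\cong(K_{\Delta+1},-)$, then $\chi_c(\widehat G)\le\Delta$.
\end{theorem}

For odd $\Delta$ this gives only $\chi_c\le\Delta+1$, which is also the greedy bound. Naserasr and Zhou settled the first odd case.

\begin{theorem}[\cite{NZ25}]\label{thm:NZ}
If $\widehat G$ is connected, has maximum degree at most $3$, and $\widehat G\not\cong(K_4,-)$, then $\chi_c(\widehat G)\le\frac{10}3$. This bound is attained.
\end{theorem}

They left the other odd degrees open, and we know of no earlier improvement on $\Delta+1$ for any odd $\Delta\ge5$. In fact none is possible for $\Delta=5$ unless a second signed graph is excluded. Let $(K_6,\pi)$ have vertex set $\Z_5\cup\{\infty\}$, with the five edges $\{i,i+2\}$ negative and all other edges positive. Its positive triangles form the well-known six-vertex triangulation of the projective plane. Our main result is the following.

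\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ be odd, and let $\widehat G$ be a connected signed graph of maximum degree at most $\Delta$. Then
\[
\chi_c(\widehat G)\le\Delta+\tfrac13,
\]
unless $\widehat G\cong(K_{\Delta+1},-)$, or $\Delta=5$ and $\widehat G\cong(K_6,\pi)$. In these two cases $\chi_c(\widehat G)=\Delta+1$.
\end{theorem}

The case $\Delta=3$ is the bound of Theorem~\ref{thm:NZ}, of which we obtain an independent proof. For large degrees we determine the best bound exactly.

\begin{theorem}\label{thm:large}
Let $\Delta\ge3\cdot10^9$ be odd. If $\widehat G$ is connected, has maximum degree at most $\Delta$, and $\widehat G\not\cong(K_{\Delta+1},-)$, then $\chi_c(\widehat G)\le\Delta$.
\end{theorem}

The graph $(K_\Delta,-)$ with a pendant edge shows that no bound below $\Delta$ can hold. The threshold in Theorem~\ref{thm:large} is inherited from a theorem of Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik \cite{DKM26}, stated in Section~\ref{sec:large}.

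\subsection{Partial colorings}

Theorem~\ref{thm:NZ} was deduced in \cite{NZ25} from a bound on the density of critical signed graphs. We take a different route. Write $\Delta=2k+1$ and color as many vertices as possible with $2k$ colors. An uncolored vertex then sees every color, and at most one color twice. It can take any color that it sees only once, if the neighbor with that color is uncolored in exchange. Moving an uncolored vertex in this way is a classical device in work on Brooks' theorem; see Mozhan \cite{M83} and the survey \cite{CR15}.

We perform these moves along consecutive colors. A sequence of $k$ moves through half of the colors produces $k+1$ vertices which can be placed \emph{between} the colors of a slightly longer circle. A counting argument over all best partial colorings supplies suitable sequences, and the exceptions in Theorem~\ref{thm:main} arise from its equality case.

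\section{The $(\Delta+\frac13)$-circular coloring and the double cover}

We first verify the sporadic exception.

\begin{lemma}\label{lem:K6}
$\chi_c(K_6,\pi)=6$.
\end{lemma}

\begin{proof}
The points $0,1,\dots,5$ can be used so that, after switching a perfect matching to be positive, its three edges are sent to $0$, $1$ and $2$. This is a circular $6$-coloring.

The positive triangles are $\{\infty,i,i+1\}$ and $\{i,i+2,i+3\}$ for $i\in\Z_5$. So two complementary triples are never both positive. Also, the edges that form a positive triangle with a given vertex make up a $5$-cycle. In particular, every four vertices contain a negative triangle.

Consider a circular $r$-coloring with $r<6$. Switch so that all points lie in $[0,\frac r2)$, and let $v_1,\dots,v_6$ be the vertices in increasing order. View the points on the circle $\R/\frac r2\Z$, of length less than $3$. Three vertices in an arc of length less than $1$ form a positive triangle, so two such arcs cannot cover all six points. Hence each of the six gaps between consecutive points is shorter than $1$. It follows that $v_1v_2,\dots,v_5v_6$ are positive and $v_6v_1$ is negative. Thus the cycle $v_1v_2\cdots v_6$ is negative.

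One of the arcs from $v_1$ to $v_3$, from $v_3$ to $v_5$, and from $v_5$ to $v_1$ is shorter than $1$. So $v_iv_{i+1}v_{i+2}$ is positive for some odd $i\in\Z_6$, and likewise for some even $i$. These two triples are not complementary, so we may assume they are $v_1v_2v_3$ and $v_2v_3v_4$. The $5$-cycle associated with $v_2$ is then $v_1v_3v_4v_5v_6$ or $v_1v_3v_4v_6v_5$. In either case an even number of the triangles $v_2v_3v_4$, $v_2v_4v_5$, $v_2v_5v_6$, $v_2v_6v_1$ are negative. The product of their signs is the sign of $v_1v_2\cdots v_6$, a contradiction.
\end{proof}

From now until the end of Section~\ref{sec:count}, $\widehat G$ is a connected signed graph of maximum degree at most $\Delta=2k+1$, where $k\ge1$.

We work in the usual double cover $H$ of $\widehat G$. It has two vertices $v^+,v^-$ for each $v\in V(G)$. A negative edge $uv$ gives the edges $u^+v^+$ and $u^-v^-$, and a positive edge gives $u^+v^-$ and $u^-v^+$. The involution exchanging $v^+$ and $v^-$ is an automorphism of $H$. We denote it by $x\mapsto\bar x$ and call $\bar x$ the \emph{mirror} of $x$. Adjacency in $H$ is denoted by $\sim$. The graph $H$ has maximum degree at most $\Delta$, and since $G$ is simple,
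\begin{equation}\label{eq:simple}
x\not\sim\bar x,\qquad\text{and no vertex is adjacent to both $x$ and $\bar x$.}
\end{equation}
We use three immediate facts.
\begin{itemize}
\item A circular $r$-coloring of $\widehat G$ is the same as an ordinary circular $r$-coloring $f$ of $H$ with $f(\bar x)=f(x)+\frac r2$.
\item Two neighbors $y,z$ of $x$ correspond, with $x$, to a positive triangle of $\widehat G$ if and only if $y\sim\bar z$.
\item If $x$ and $\bar x$ lie in different components of $H$, then $\widehat G\cong(G,-)$.
\end{itemize}
\emph{Whenever we change the status of a vertex of $H$, we make the corresponding change at its mirror.}

The \emph{colors} are the elements of $\Z_{2k}$. The sets $\{h+1,\dots,h+k\}$ with $h\in\{0,k\}$ are the two \emph{halves}. A \emph{partial coloring} is a proper coloring $\phi$ of a mirror-invariant set of vertices of $H$ such that $\phi(\bar x)=\phi(x)+k$. The uncolored vertices are its \emph{holes}. Let $2m$ be the least possible number of holes, and call a partial coloring with $2m$ holes \emph{minimum}.

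\begin{observation}\label{obs:all}
In a minimum partial coloring, every hole has neighbors of all $2k$ colors. If it is also adjacent to a hole, then its other neighbors carry each color exactly once.
\end{observation}

\subsection{Schemes}

\begin{definition}
A \emph{scheme} is a mirror-invariant partition of $V(H)$ into \emph{holes}, \emph{colored vertices} and \emph{strips}. A colored vertex $x$ has a color $c$ and the \emph{label} $\Lambda(x)=\{c\}$. A hole has the empty label. A strip is a sequence $P=(x_0,\dots,x_k)$ of distinct vertices together with a half $J=\{h+1,\dots,h+k\}$, and its labels are
\[
\Lambda(x_i)=\{h+i,\,h+i+1\}\cap J.
\]
The mirror of $P$ is the strip $\bar P=(\bar x_0,\dots,\bar x_k)$ with the other half. We require:
\begin{itemize}
\item[(S1)] $\Lambda(\bar x)=\Lambda(x)+k$, and adjacent vertices have disjoint labels unless they lie on the same strip;
\item[(S2)] $x_k\not\sim\bar x_0$ for every strip $(x_0,\dots,x_k)$;
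\item[(S3)] the number of holes plus the number of strips is $2m$.
\end{itemize}
\end{definition}

The schemes without strips are the minimum partial colorings. To \emph{unfold} a strip at $x_j$ is to make $x_j$ a hole and to give $x_i$ the color $h+i+1$ if $i<j$, and $h+i$ if $i>j$. These colors are distinct and belong to the labels, so the result is a scheme. In particular, unfolding all strips, each mirror pair at an arbitrary index, gives a minimum partial coloring. We call it an \emph{unfolding} of the scheme.

A \emph{link} is an edge of $H$ joining the last vertex of a strip to the first vertex of a strip with the other half. By (S2), no link joins $P$ to $\bar P$. A strip is \emph{crowded} if it is incident with at least two links.

\begin{lemma}\label{lem:color}
If some scheme has no hole and no crowded strip, then $\chi_c(\widehat G)\le\Delta+\frac13$.
\end{lemma}

\begin{proof}
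Let $r=2k+\frac43$. A vertex of color $h+i$, where $1\le i\le k$, gets the \emph{offset} $i$. The vertex $x_i$ of a strip gets the offset $i+\frac23$ if $x_0$ is incident with a link, and $i+\frac13$ otherwise. Place a vertex of offset $a$ at the point $a$ if its label lies in $\{1,\dots,k\}$, and at $a+\frac r2$ otherwise. Mirror vertices are then antipodal.

Consider an edge whose ends have offsets $a$ and $b$. Suppose first that their labels lie in the same half. Then $|a-b|\le k+\frac13\le r-1$. Also $|a-b|\ge1$: this is clear on a single strip, and otherwise it follows from (S1), since two strip vertices with disjoint labels in the same half have indices differing by at least $2$.

If the labels lie in different halves, we need $|a-b|\le\frac r2-1=k-\frac13$. This holds if one end is colored, and also if both ends lie on strips and their indices differ by at most $k-1$. In the remaining case the edge is a link. As no strip is crowded, its ends have offsets $k+\frac13$ and $\frac23$.
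\end{proof}

The \emph{cost} of a scheme is the number of links plus twice the number of holes. A scheme is \emph{optimal} if it has minimum cost and, subject to this, the number of holes plus the number of crowded strips is minimum. The key statement is the following.

\begin{theorem}\label{thm:key}
If some optimal scheme has a hole, then $\widehat G\cong(G,-)$, or $k=2$ and $\widehat G\cong(K_6,\pi)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:key}]
The exceptions have $\chi_c=\Delta+1$, by Lemma~\ref{lem:K6} and because $\chi_c(K_n)=n$. Suppose $\widehat G$ is not an exception. If $\widehat G\cong(G,-)$, then $\chi_c(\widehat G)\le\chi(G)\le\Delta$ by Brooks' theorem. Otherwise no optimal scheme has a hole.

Suppose an optimal scheme has a crowded strip $P$. Unfolding $P$ and $\bar P$ removes at least four links and two crowded strips, and creates two holes. The result is an optimal scheme with a hole, which is impossible. So Lemma~\ref{lem:color} applies.
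\end{proof}

\section{Structural properties}

A \emph{state} is a pair $s=(S,t)$, where $S$ is a scheme and $t$ is a hole of $S$, called \emph{the hole of $s$}. A color $c$ is \emph{open} at $s$ if exactly one neighbor $w$ of $t$ has $c$ in its label, and $w$ is a colored vertex. Otherwise $c$ is \emph{blocked}.

If $c$ is open, we may \emph{slide along $c$}: give $t$ the color $c$ and make $w$ a hole. This yields a state with hole $w$. The color $c$ is open at the new state, and sliding along it restores $s$. Slides do not change the strips, so they preserve optimality.

\begin{lemma}\label{lem:types}
Every state $(S,t)$ is of one of the following three kinds.
\begin{itemize}
\item \emph{Clear:} no color is blocked.
\item \emph{Plain:} $t$ has $2k+1$ colored neighbors. One color is \emph{repeated} among them, and it is the only blocked color.
\item \emph{Attached:} $t$ is adjacent to consecutive vertices $x_i,\dots,x_j$ of one strip, where $i\le j$, and all its other neighbors are colored. With $h$ as in the definition of that strip, these neighbors carry each color except $h+i+1,\dots,h+j$ exactly once. The set of blocked colors is $\Lambda(x_i)\cup\dots\cup\Lambda(x_j)$.
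\end{itemize}
In particular, the blocked colors form an interval contained in a half.
\end{lemma}

\begin{proof}
If $t$ has no neighbor on a strip, the state is clear or plain by Observation~\ref{obs:all}. Suppose $t$ has a neighbor on a strip $P$. In no unfolding is $t$ adjacent to two holes, so all neighbors of $t$ outside $P\cup\bar P$ are colored.

By \eqref{eq:simple}, the neighbors of $t$ on $P\cup\bar P$ have distinct indices. Let $z,z'$ be two of them, with indices $l<l'$, such that no other has an index in between. Compare the unfolding at index $l$ with the one at index $l'$. In both, the colored neighbors of $t$ carry each color exactly once, and the neighbors other than $z,z'$ keep their colors. So the color of $z'$ in the first equals the color of $z$ in the second. Hence $z$ and $z'$ lie on the same strip and $l'=l+1$.

Thus the neighbors on strips are some $x_i,\dots,x_j$. Unfolding at $x_i$ gives $x_{i+1},\dots,x_j$ the colors $h+i+1,\dots,h+j$, and the remaining assertions follow.
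\end{proof}

\subsection{Runs}

A \emph{position} is a pair $(s,i)$, where $s$ is a state and $i\in\Z_{2k}$ is its \emph{slot}. One should think of the hole as sitting between the colors $i$ and $i+1$. If $i+1$ is open at $s$, the \emph{successor} of $(s,i)$ is $(s',i+1)$, where $s'$ is obtained by sliding along $i+1$. Since slides are reversible, $(s,i)$ has at most one predecessor, and it has one exactly when $i$ is open. The positions therefore split into directed paths and cycles, which we call \emph{runs}.

A position $(s,i)$ is \emph{trivial} if both $i$ and $i+1$ are blocked. Such a position forms a trivial run by itself. A position is a \emph{gate} if $i\in\{0,k\}$. By Lemma~\ref{lem:types}, gates are not trivial.

Replacing each color $c$ by $1-c$ and reversing every strip maps schemes to schemes, preserves optimality, and reverses all runs. We refer to this symmetry as \emph{reflection}. In arguments that do not depend on the location of the halves, we also rename the colors by a cyclic shift.

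Let $p_0,p_1,\dots$ be consecutive positions, with the colors named so that $p_j$ has slot $j$. We write $y_j$ for the hole of $p_j$, and \emph{at time $j$} means in the scheme of $p_j$. Suppose $p_k$ exists. The first $k$ slides use the colors $1,\dots,k$, and no two of these differ by $k$. So $y_0,\dots,y_k$ and their mirrors are $2k+2$ distinct vertices. At time $0$ the vertices $y_1,\dots,y_k$ have the colors $1,\dots,k$, and at time $k$ these colors are on $y_0,\dots,y_{k-1}$.

Call $p_0,\dots,p_k$ \emph{closed} if $y_k\sim\bar y_0$. By \eqref{eq:simple} this requires $k\ge2$. If $p_0,\dots,p_k$ is closed and $p_{k+1}$ exists, then $y_{k+1}=\bar y_0$, because $\bar y_0$ has color $k+1$ at time $k$. As $\bar y_0\sim\bar y_1$, the sequence $p_1,\dots,p_{k+1}$ is closed too. The same holds backwards, so we may speak of \emph{closed runs}.

For a closed run, define $y_j$ for all $j\in\Z$ by $y_{j+k+1}=\bar y_j$, and let $C$ be the set of these $2k+2$ vertices. Nothing outside $C$ changes along the run, and
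\begin{equation}\label{eq:colors}
\text{at time $j$, for $1\le l\le k$,}\quad y_{j+l}\text{ has color }j+l\quad\text{and}\quad y_{j-l}\text{ has color }j+1-l.
\end{equation}
In particular, each color appears exactly once on $C$.

\begin{lemma}\label{lem:length}
A closed run is a path with at most $2k$ positions.
\end{lemma}

\begin{proof}
Otherwise it has consecutive positions $p_0,\dots,p_{2k}$, not necessarily distinct. Let $0\le j\le k-2$. The vertex $y_j$ has color $j+2$ at time $j+k+2$, and $y_{j+1}$ has color $j+1$ at time $0$. Therefore at time $k$ we may exchange the colors $j+1$ and $j+2$ of $y_j$ and $y_{j+1}$, and we obtain a scheme in which $y_k$ is still a hole. Fix an unfolding of the strips.

We have $y_k\sim y_{k-1}$ and $y_k\not\sim y_0$. So there is $j\le k-2$ with $y_k\not\sim y_j$ and $y_k\sim y_{j+1}$. After the exchange, $y_k$ has no neighbor of color $j+2$ in $C$, so it has one outside $C$. Hence at time $k$ it has two neighbors of color $j+2\in\{2,\dots,k\}$.

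Similarly, $y_k\sim\bar y_0$ and $y_k\not\sim\bar y_{k-1}$, so there is $j'\le k-2$ with $y_k\sim\bar y_{j'}$ and $y_k\not\sim\bar y_{j'+1}$. The same argument shows that at time $k$ the hole $y_k$ has two neighbors of color $k+j'+1\in\{k+1,\dots,2k-1\}$. By Observation~\ref{obs:all} its degree is at least $2k+2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:return}
Suppose that a closed run contains $p_j$ and $p_{j+k+1}$. Then both states are plain, and there are $\alpha,\beta\ge1$ with $\alpha+\beta\le k$ such that:
\begin{itemize}
\item the neighbors of $y_j$ in $C$ are $y_{j-\alpha},\dots,y_{j-1},y_{j+1},\dots,y_{j+\beta}$;
\item its neighbors outside $C$ carry exactly the colors not in $L_j=\{j+2-\alpha,\dots,j+\beta\}$;
\item the repeated color at $p_j$ is $j+1-\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the set of colors at time $j$ of the neighbors of $y_j$ in $C$. Then $j,j+1\in A$, and $|A|\le k$ by \eqref{eq:simple}. At time $j+k+1$ the vertex $y_j$ is again a hole, and by \eqref{eq:colors} these neighbors carry the colors $A+1$. So in any unfolding, the neighbors of $y_j$ outside $C$ carry all colors not in $A\cap(A+1)$. Hence
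\[
2k+1\ge\deg(y_j)\ge|A|+2k-|A\cap(A+1)|.
\]
But $|A\cap(A+1)|\le|A|-1$, with equality only if $A$ is an interval. So equality holds throughout, and $A=\{j+1-\alpha,\dots,j+\beta\}$ for suitable $\alpha,\beta$. Moreover, $y_j$ is adjacent to no hole in any unfolding, so all its neighbors are colored. The assertions follow, with $L_j=A\cap(A+1)$.
\end{proof}

A \emph{passage} is a sequence of $k+1$ consecutive positions that starts, and hence ends, at a gate.

\begin{lemma}\label{lem:passage}
Suppose that a passage $p_0,\dots,p_k$ consists of optimal schemes and is not closed. Then it is a whole run, $y_0$ is adjacent to the last vertex of a strip, and $y_k$ is adjacent to the first vertex of a strip.
\end{lemma}

\begin{proof}
Say the slides use the half $\{1,\dots,k\}$; the other case is the same. Turn $(y_0,\dots,y_k)$ into a strip with this half. Every color in the new label of $y_i$ was the color of $y_i$ at some time, so (S1) holds. Condition (S2) holds because the passage is not closed, and (S3) is clear. We obtain a scheme with two fewer holes.

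By Lemma~\ref{lem:types}, each of $y_0$ and $y_k$ is incident with at most one link. Since the cost cannot decrease, both are incident with a link. Then the color $0$ is blocked at $p_0$ and the color $k+1$ is blocked at $p_k$, so the passage is a whole run.
\end{proof}

\section{Counting}\label{sec:count}

We now prove Theorem~\ref{thm:key}. Let $\Omega$ be the set of all states whose scheme is optimal, and assume $\Omega\ne\emptyset$. In this section all states belong to $\Omega$ unless we say otherwise. Let $a$ and $b$ be the numbers of attached and plain states. The \emph{ends} of a run are its first and last positions.

\begin{lemma}\label{lem:count}
No state is clear, and the hole of an attached state is adjacent to all vertices of its strip. There are exactly $a+b$ nontrivial runs:
\begin{itemize}
\item $a$ \emph{short} runs, which are passages with both ends attached;
\item $b$ \emph{long} runs, which are closed, have $2k$ positions, and have both ends plain.
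\end{itemize}
If $k=1$, then $b=0$.
\end{lemma}

\begin{proof}
A run with two gates contains a passage. By Lemmas~\ref{lem:length} and~\ref{lem:passage}, it is either that passage or a closed run with at most $2k$ positions. Hence no run is a cycle, and every run has at most two gates.

The last position of a nontrivial run is a pair $(s,i)$ with $i$ open and $i+1$ blocked. By Lemma~\ref{lem:types}, a clear state gives no such pair and every other state gives exactly one. So there are $a+b\le|\Omega|$ nontrivial runs. Together they contain all $2|\Omega|$ gates. It follows that no state is clear and that every nontrivial run has exactly two gates. Each state also gives exactly one first position of a nontrivial run.

If $k=1$, no run is closed, and Lemma~\ref{lem:passage} gives all the assertions. Let $k\ge2$. By Lemma~\ref{lem:return}, a run with more than $k+1$ positions has plain ends. So the $2a$ ends at attached states lie on runs with exactly $k+1$ positions, and in particular they are gates. Thus the blocked colors of an attached state form a whole half, and the state has $k+1$ nontrivial positions. A plain state has $2k$ of them.

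The $a+b$ nontrivial runs therefore have $(k+1)a+2kb$ positions in total. At least $a$ of these runs have $k+1$ positions, and the others have at most $2k$. As $2k>k+1$, exactly $a$ runs have $k+1$ positions, all their ends are attached, and the other $b$ runs have $2k$ positions.

Suppose a short run $p_0,\dots,p_k$ is closed. Each of $y_0$ and $y_k$ has a whole half blocked, so it is adjacent to the vertex of index $1$ of a strip. Unfold all strips at index $1$. The same slides give a closed sequence of $k+1$ positions, now in schemes without strips, which need not be optimal. Its last state is clear, because $y_k$ is adjacent to a hole. So the sequence can be continued, and Lemma~\ref{lem:return} says that its first state is plain. This is false, because $y_0$ is adjacent to a hole.

Hence Lemma~\ref{lem:passage} applies to every short run. An attached state starts one short run and ends one, so its hole is adjacent to both ends of its strip. By Lemma~\ref{lem:types} it is adjacent to the whole strip.
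\end{proof}

By Lemmas~\ref{lem:types} and~\ref{lem:count}, the hole of an attached state has exactly $k$ colored neighbors. Their colors form the half of open colors.

For a plain state with repeated color $d$, and for $c\ne d$, we denote by $w_c$ the unique neighbor of color $c$ of its hole. The positions of a long run are written $p_0,\dots,p_{2k-1}$, with the conventions of the previous section.

\begin{lemma}\label{lem:k3}
If $k\ge3$, then there is no plain state.
\end{lemma}

\begin{proof}
Suppose $b>0$. Call the positions $p_0,\dots,p_{k-2}$ of a long run \emph{early}, and $p_{k+1},\dots,p_{2k-1}$ \emph{late}. By Lemma~\ref{lem:return}, an early position has the form $(s,d+\alpha-1)$, where $s$ is plain with repeated color $d$ and $1\le\alpha\le k-1$. There are $(k-1)b$ early positions, so all positions of this form are early. By reflection, all positions $(s,d-\alpha)$ with $1\le\alpha\le k-1$ are late.

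For $0\le j\le k-3$, the vertex $y_j$ has color $j+2$ at time $j+k+2\le2k-1$. So $j+2\in L_j$, which means that $\beta\ge2$ at $p_j$; in particular $y_j\sim y_{j+2}$ and $\alpha\le k-2$. Consequently the $b$ early positions with $\alpha=k-1$ are exactly the positions $p_{k-2}$ of the $b$ long runs. By this and reflection, every long run satisfies
\begin{equation}\label{eq:long}
y_{k-2}\sim y_{-1},\dots,y_{k-3},y_{k-1},\qquad y_0\sim y_1,\dots,y_{k-1},\qquad L_0=L_{k-2}=\{1,\dots,k-1\}.
\end{equation}

\begin{claim}\label{cl:local}
Let $s$ be a plain state with hole $t$ and repeated color $d$.
\begin{itemize}
\item[(i)] $w_{d+k-2}\sim w_{d+k-1}$ and $w_{d-k+2}\sim w_{d-k+1}$.
\item[(ii)] $t$ has a neighbor $u$ of color $d$ such that $\bar u\sim w_{d+k-1}$, $u\sim w_{d+1}$, and $u$ has no other neighbor of color $d+1$.
\item[(iii)] $t$ has a neighbor $u'$ of color $d$ such that $\bar u'\sim w_{d-k+1}$.
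\end{itemize}
\end{claim}

\noindent\emph{Proof of the claim.}
Rename the colors so that $d=0$. Then $(s,k-2)$ is the position $p_{k-2}$ of a long run. By \eqref{eq:colors} and \eqref{eq:long}, we have $t=y_{k-2}$, $w_1=y_0$, $w_{k-2}=y_{k-3}$ and $w_{k-1}=y_{k-1}$. The first part of (i) is $y_{k-3}\sim y_{k-1}$.

For (ii), take $u=y_{-1}=\bar y_k$, so that $u\sim y_0$ and $\bar u\sim y_{k-1}$. The color $k+1$ is open at $p_k$, so $u$ has only one neighbor of color $1$ at time $k$. As $k\ge3$, the vertices of color $1$ are the same at times $k-2$ and $k$. The remaining assertions follow by reflection.

\medskip
Fix a long run. At time $k-1$ the hole $y_{k-1}$ has the neighbors $y_0$ and $y_k$, of colors $1$ and $k$. At time $k$ the hole $y_k$ has the neighbors $y_{k-1}$ and $\bar y_{k-2}$, of colors $k$ and $2k-1$. If both states were attached, the half containing $k$ would contain $1$ and $2k-1$, which is impossible. By reflection we may assume that the state $s$ of $p_{k-1}$ is plain. Its hole is $t=y_{k-1}$. Since $p_{k-1}$ is neither early nor late, the repeated color $d$ of $s$ is $0$ or $-1$. Note that $w_{k+1}\ne\bar y_0$, because $t\sim y_0$.

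If $d=-1$, then Claim~\ref{cl:local}(i) gives $w_{k+1}\sim w_k=y_k$. At time $k$ the hole $y_k$ then has two neighbors of color $k+1$, namely $w_{k+1}$ and $\bar y_0$. But $k+1$ is open at $p_k$, a contradiction.

So $d=0$. In $s$ the neighbors $y_0$ and $y_{k-2}$ of $t$ have the colors $1$ and $k-1$. By \eqref{eq:long} we may exchange these colors, obtaining another plain state $s'\in\Omega$ with hole $t$ and repeated color $0$. Let $u_1$ and $u_2$ be the vertices given by Claim~\ref{cl:local}(ii) for $s$ and $s'$, respectively. We have $\bar u_1\sim y_{k-2}$ and $u_2\sim y_{k-2}$, so $u_1\ne u_2$ by \eqref{eq:simple}. Thus $u_1$ and $u_2$ are the two neighbors of $t$ of color $0$.

By Claim~\ref{cl:local}(iii), one of them is adjacent to $\bar w_{k+1}$. This vertex is different from $y_0$ and $y_{k-2}$, and it has color $1$ in both $s$ and $s'$. This contradicts Claim~\ref{cl:local}(ii).
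\end{proof}

\begin{lemma}\label{lem:k2}
If $k=2$ and there is a plain state, then $\widehat G\cong(K_6,\pi)$.
\end{lemma}

\begin{proof}
We first show that long runs contain only plain states. Otherwise, by reflection, some long run has states $s_0,s_1,s_2,s_3$ with $s_1$ attached. The colors $1$ and $2$ are open at $s_1$, so $3$ and $0$ are blocked. Hence $(s_1,2)$ ends a short run. This run is $(q,0),(s_2,1),(s_1,2)$ for some attached state $q$. Now the colors $1,2,3$ are all open at $s_2$, so $s_2$ is plain with repeated color $0$. Therefore $(s_2,0)$ starts a long run whose second state, $q$, is attached.

This is the situation we started from, with $s_2$ in place of $s_0$. Count the vertices that have color $1$ and a neighbor on a strip. From $s_0$ to $s_2$ this number drops by one: the color of $y_1$ changes from $1$ to $2$, that of $\bar y_1$ from $3$ to $0$, and $y_0$, $y_2$ and their mirrors have no neighbor on a strip. This cannot be repeated forever, a contradiction.

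So the $3a$ nontrivial positions at attached states all lie on short runs, and they fill these runs. Hence every position at a plain state lies on a long run, and every slide from a plain state gives a plain state.

Let $s$ be a plain state with hole $t$ and repeated color $0$. Define a graph $\Gamma$ on the five neighbors of $t$ by joining $z$ to $z'$ when $z\sim\bar z'$. Its edges correspond to the positive triangles of $\widehat G$ at $t$. In a long run we have $y_{j+1}\sim y_{j+2}=\bar y_{j-1}$. So, by \eqref{eq:colors}, for each slot $i$ some neighbor of color $i$ is joined in $\Gamma$ to some neighbor of color $i+1$. In particular $w_1w_2$ and $w_2w_3$ are edges of $\Gamma$.

Consider the long run starting at $(s,0)$. The vertex $u=y_{-1}$ has color $0$ and is joined in $\Gamma$ to $w_1=y_1$. At time $2$ the hole is $\bar u$ and the color $3$ is open, so $\bar t$ is the only neighbor of $\bar u$ of color $3$. Hence $u$ is not joined to $w_3$. By reflection, some neighbor $u'$ of color $0$ is joined to $w_3$ and not to $w_1$, and necessarily $u'\ne u$.

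At time $3$ the vertex $t$ is again the hole of a plain state, and $u'$ and $u$ are its only neighbors of colors $0$ and $1$. So $uu'$ is an edge of $\Gamma$. Finally, $uw_2$, $u'w_2$ and $w_1w_3$ are not edges of $\Gamma$, since the coloring is proper. Thus $\Gamma$ is the $5$-cycle $uw_1w_2w_3u'$.

Each of these five vertices is itself the hole of a plain state: $w_1,w_2,w_3$ after one slide, $u$ at time $2$, and $u'$ by reflection. As $G$ is connected, it is $5$-regular and the positive triangles at each vertex form a disc. So the positive triangles triangulate a closed surface. With $n=|V(G)|$, its Euler characteristic is $n-\frac{5n}2+\frac{5n}3=\frac n6$, and hence $n\in\{6,12\}$.

If $n=12$, the surface is a sphere, so every cycle is a sum of faces and is positive. Then $\widehat G$ can be switched to have only positive edges, and $m=0$. This contradicts the existence of a hole. So $G=K_6$. Switch so that all edges at one vertex $\infty$ are positive. The other positive edges are those forming a positive triangle with $\infty$, and they make up a $5$-cycle. This is the signature $\pi$.
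\end{proof}

\begin{lemma}\label{lem:attached}
If every state is attached, then $\widehat G\cong(G,-)$.
\end{lemma}

\begin{proof}
Let $(S,t)$ be a state, attached to $P=(x_0,\dots,x_k)$. A \emph{replacement} puts $t$ in the place of some $x_l$ on the strip and makes $x_l$ the hole. The neighbors of $t$ off $P$ are colored from the other half, so (S1) is preserved and no link is created. Since $t$ is adjacent to $x_0$ and $x_k$, it is not adjacent to their mirrors, so (S2) is preserved. The result is therefore a state in $\Omega$, and by Lemma~\ref{lem:count} the vertex $x_l$ is adjacent to the whole new strip. As $l$ was arbitrary, $P\cup\{t\}$ is a clique.

Fix a state with hole $t_0$, attached to a strip $P_0$ with half $J$. Consider all states that can be reached from it by slides and replacements, where each strip keeps its name under replacements. We claim that in each of them:
\begin{itemize}
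\item[(a)] the hole of the state is attached to a strip with half $J$;
\item[(b)] $t_0$ lies on $P_0$ or is adjacent to all its vertices.
\end{itemize}
Replacements preserve (a). So do slides, because a slide uses a color outside $J$, and this color is open at the new state.

Statement (b) can be affected only when the hole $t$ replaces a vertex $x$ of $P_0$. If $t_0$ belongs to the clique $P_0\cup\{t\}$, there is nothing to prove. Otherwise $t_0$ is a neighbor of the new hole $x$ off the new strip, so its color is open. Sliding along this color gives a state with hole $t_0$. Since $t_0$ has a neighbor in $P_0-x$, it is adjacent to the whole new strip by Lemma~\ref{lem:count}. This proves the claim.

Every neighbor of the hole of a state can be reached by a slide or a replacement. So every vertex in the component of $H$ containing $t_0$ is the hole of a reachable state. Suppose $\bar t_0$ is such a vertex. In the corresponding scheme $t_0$ is a hole. By (a) it is adjacent to a strip with half $J+k$, and by (b) it is adjacent to $P_0$. This contradicts Lemma~\ref{lem:types}. Hence $t_0$ and $\bar t_0$ lie in different components of $H$.
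\end{proof}

Theorem~\ref{thm:key} follows from Lemmas~\ref{lem:count}, \ref{lem:k3}, \ref{lem:k2} and~\ref{lem:attached}. This completes the proof of Theorem~\ref{thm:main}.

\section{Large maximum degree}\label{sec:large}

We use the following form of the Borodin--Kostochka conjecture for correspondence coloring.

\begin{theorem}[Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik \cite{DKM26}]\label{thm:DKM}
If $\Delta\ge3\cdot10^9$, then every graph of maximum degree at most $\Delta$ and clique number at most $\Delta-1$ has correspondence chromatic number at most $\Delta-1$.
\end{theorem}

Let $\Delta=2k+1$. Theorem~\ref{thm:DKM} shows that every signature of such a graph has a circular $2k$-coloring with values in $\Z_{2k}$, because each edge forbids a matching of pairs of colors. Our task is to handle the cliques on $\Delta$ vertices.

In this section a \emph{coloring} is a circular $\Delta$-coloring whose values are multiples of $\frac12$. This is no restriction, as rounding all values down to such multiples preserves the conditions on the edges. Let $K$ be a signed complete graph on $\Delta$ vertices, and let a multiple $p(v)\in\R/\Delta\Z$ of $\frac12$ be given for each vertex $v$. A \emph{$p$-coloring} of $K$ is a coloring that puts each $v$ at distance at least $1$ from $p(v)$. When we switch $v$, we replace $p(v)$ by its antipode.

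\begin{lemma}\label{lem:clique}
Let $\Delta\ge10^4$ be odd. Then $K$ has a $p$-coloring in each of the following cases.
\begin{itemize}
\item[(a)] All edges are negative, and two of the points $p(v)$ are at distance at least $1$.
\item[(b)] $K$ has a positive triangle.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Rotating by $\frac12$ if needed, assume that at least half of the points $p(v)$ are integers. We try to give the vertices distinct integers. Each vertex $v$ is excluded from at most two integers, and from only one if $p(v)$ is an integer. So Hall's condition can fail only if some integer $c$ is within $\frac12$ of every $p(v)$. In that case there are $u,v$ with $p(u)=c-\frac12$ and $p(v)=c+\frac12$. Put $u$ at $c+\frac12$, $v$ at $c-\frac12$, and the other vertices at the remaining odd multiples of $\frac12$.

(b) Suppose first that there are $13$ disjoint positive triangles. Split the other vertices into $k-19$ pairs, and switch so that the edges inside each of these $k-6$ sets are positive. Each set is excluded from at most six integers, so we can greedily assign distinct points of $\{1,\dots,k\}$ to the sets. This is a $p$-coloring.

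Otherwise there is a set $X$ of at most $36$ vertices such that $K-X$ has no positive triangle. Switch so that all edges of $K-X$ are negative and, for each $x\in X$, at most half of the edges from $x$ to $K-X$ are positive. Rotate so that at least half of the points $p(v)$ are integers, and let $c_0$ be a most frequent integer value of $p$. Then every other integer is at distance at least $1$ from $p(v)$ for at least $\Delta/4$ vertices $v$. Call an integer \emph{heavy} if it is within $\frac12$ of $p(v)$ for more than $\Delta/10$ vertices $v$. There are fewer than $20$ heavy integers.

Some edge is positive, and it has an end in $X$. If a vertex $v\in X$ has two positive neighbors $u,u'$ outside $X$, let $T=\{u,v,u'\}$. If there is no such vertex, take any $v\in X$ with a positive edge. Let $T=\{u,v,u'\}$ if $v$ has two positive neighbors $u,u'$, and $T=\{u,v\}$ if $u$ is its only one. The set $T$ and the single vertices of $X\setminus T$ are the \emph{groups}. Let $Y=V(K)\setminus(X\cup T)$. In every case, at most $\Delta/2$ vertices of $Y$ have a positive edge to a given group.

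For a suitable integer $j$, put $u,v,u'$ at $j,j+\frac12,j+1$ if $|T|=3$, and put both $u$ and $v$ at $j$ if $|T|=2$. Put the other groups at integers. We choose the places one group at a time, so that the points of a group and their antipodes are at distance at least $3$ from the heavy integers, from $c_0$, from all $p(x)$ with $x\in X\cup T$, and from the points of the other groups. Fewer than $1400$ integers are ruled out at each step, so this is possible. We obtain a valid coloring of $X\cup T$ that leaves $|Y|+1$ integers unused, among them $c_0$.

It remains to match $Y$ with the unused integers other than $c_0$. Such an integer $z$ is available to $y\in Y$ unless it is within $\frac12$ of $p(y)$ or of the antipode of a positive neighbor of $y$ in $X\cup T$. Each $y$ is thus excluded from at most $78$ integers.

Each $z$ is available to at least $\Delta/5$ vertices. Indeed, if $z$ is not within $\frac12$ of the antipode of a colored vertex, it is available to at least $\Delta/4-38$ vertices. Otherwise $z$ is not heavy and only one group is involved, so $z$ is available to at least $\Delta-38-\Delta/2-\Delta/10$ vertices. Hall's condition is clear for sets of at most $|Y|-78$ vertices, and every integer $z$ is available to some member of any larger set. So the matching exists.
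\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Consider the signed graphs of maximum degree at most $\Delta$ with no component $\cong(K_{\Delta+1},-)$. Suppose one of them has no coloring, and let $\widehat G$ be one with the fewest vertices. It is connected, and its proper induced subgraphs have colorings.

By a \emph{clique} we mean a complete subgraph on $\Delta$ vertices. A vertex $v$ of a clique $K$ has at most one neighbor $v'$ outside $K$. Given a coloring $f$ of $\widehat G-K$, let $p(v)$ be $f(v')$ or its antipode, according as $vv'$ is negative or positive. If $v'$ does not exist, we may choose $p(v)$ freely. A $p$-coloring of $K$ would extend $f$ to $\widehat G$.

By Lemma~\ref{lem:clique}(b), no clique has a positive triangle, so each can be switched to have only negative edges. Say that $f$ is \emph{good} for $K$ if, after this switching, two of the points $p(v)$ are at distance at least $1$. By Lemma~\ref{lem:clique}(a), no coloring of $\widehat G-K$ is good for $K$. In particular $v'$ exists for every $v\in K$.

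\begin{claim}
Distinct cliques are disjoint.
\end{claim}

\noindent\emph{Proof of the claim.}
By the degree bound, two cliques that meet have the form $K=M\cup\{u\}$ and $K'=M\cup\{v\}$. Switch so that all edges of both are negative. If $uv$ is a negative edge, then $\widehat G\cong(K_{\Delta+1},-)$. If it is a positive edge, then some clique has a positive triangle. So $u$ and $v$ are not adjacent. Now $v$ has degree at most $1$ in $\widehat G-K$, and we can recolor it at distance at least $1$ from $p(u)$. This gives a coloring that is good for $K$, a contradiction.

\begin{claim}
At most one edge joins a clique to other cliques.
\end{claim}

\noindent\emph{Proof of the claim.}
Suppose $u,v\in K$ and both $u'$ and $v'$ lie in cliques. Each of $u',v'$ has only one neighbor outside its own clique, so $u'\ne v'$. Switch so that the edges of $K$ and the edges $uu'$, $vv'$ are negative.

If $u'$ and $v'$ are not adjacent, add a negative edge $u'v'$ to $\widehat G-K$. The maximum degree remains at most $\Delta$, and no $K_{\Delta+1}$ is created, since the new edge lies in no triangle. By minimality the new signed graph has a coloring, and this coloring is good for $K$.

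So $u'$ and $v'$ are adjacent, and hence lie in the same clique $K'$. Let $w$ be a third vertex of $K$, and switch $w'$ if needed so that $ww'$ is negative. If $w'\in K'$, then $u'v'w'$ is a negative triangle. It has a negative edge, so every coloring of $\widehat G-K$ is good for $K$.

If $w'\notin K'$, take a coloring $f$ of $\widehat G-K-K'$. Extend it to $K'$ by Lemma~\ref{lem:clique}(a), prescribing the point $f(w')$ for $u'$, and choosing the point prescribed for $v'$ so that the hypothesis of the lemma holds. Then $u'$ and $w'$ are at distance at least $1$, so the coloring is good for $K$. Each case is a contradiction.

\medskip
Switch so that the edges of all cliques are negative. Delete one vertex from each clique, choosing the end of its edge to another clique if there is such an edge. By Theorem~\ref{thm:DKM}, what remains has a circular $2k$-coloring with values in $\Z_{2k}$.

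The $2k$ remaining vertices $v$ of a clique use all $2k$ colors. So the colors forbidden to them by their neighbors $v'$ are not all equal, and these neighbors lie in no clique. Multiply all values by $\Delta/(2k)$ and round down to multiples of $\frac12$. This preserves antipodes and sends distinct colors to points at distance at least $1$.

Now uncolor all cliques. Each clique has two points $p(v)$ at distance at least $1$ that are determined by vertices lying in no clique. By Lemma~\ref{lem:clique}(a) we can color the cliques one after another, choosing $p(v)$ freely when $v'$ is not yet colored. This gives a coloring of $\widehat G$, a contradiction.
\end{proof}

\section{Conclusion}

For odd $\Delta$, let $g(\Delta)$ be the supremum of $\chi_c$ over the connected signed graphs of maximum degree at most $\Delta$, other than the exceptions of Theorem~\ref{thm:main}. We have shown that
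\[
\Delta\le g(\Delta)\le\Delta+\tfrac13
\]
for every odd $\Delta\ge3$. The upper value is attained for $\Delta=3$ by the examples of \cite{NZ25}, and the lower value for $\Delta\ge3\cdot10^9$ by Theorem~\ref{thm:large}.

We have not determined $g(\Delta)$ for odd $\Delta$ with $5\le\Delta<3\cdot10^9$, and we conjecture that it equals $\Delta$. Any improvement of the threshold in Theorem~\ref{thm:DKM}, down to $10^4$, carries over to Theorem~\ref{thm:large} with the same proof.

In our argument the term $\frac13$ is caused only by links. A scheme with no hole and no link gives a circular $\Delta$-coloring: in the proof of Lemma~\ref{lem:color}, take $r=\Delta$ and give each $x_i$ the offset $i+\frac12$. It is natural to ask whether links can always be avoided when $k\ge2$.

\begin{thebibliography}{99}

\bibitem{B41} R.~L. Brooks. On colouring the nodes of a network. \emph{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

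\bibitem{CR15} D.~W. Cranston and L.~Rabern. Brooks' theorem and beyond. \emph{J. Graph Theory} 80 (2015), 199--225.

\bibitem{DKM26} Z.~Dvo\v{r}\'ak, R.~J. Kang and D.~Mik\v{s}an\'ik. On Borodin--Kostochka conjecture for correspondence coloring. arXiv:2603.14427, 2026.

\bibitem{MRS16} E.~M\'a\v{c}ajov\'a, A.~Raspaud and M.~\v{S}koviera. The chromatic number of a signed graph. \emph{Electron. J. Combin.} 23(1) (2016), P1.14.

\bibitem{M83} N.~N. Mozhan. Chromatic number of graphs with a density that does not exceed two-thirds of the maximal degree. \emph{Metody Diskret. Analiz.} 39 (1983), 52--65.

\bibitem{NWZ21} R.~Naserasr, Z.~Wang and X.~Zhu. Circular chromatic number of signed graphs. \emph{Electron. J. Combin.} 28(2) (2021), P2.44.

\bibitem{NZ25} R.~Naserasr and H.~Zhou. Brooks' theorem for signed graphs with $\Delta=3$. arXiv:2510.16490, 2025.

\bibitem{SS17} T.~Schweser and M.~Stiebitz. Degree choosable signed graphs. \emph{Discrete Math.} 340 (2017), 882--891.

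\bibitem{Z82} T.~Zaslavsky. Signed graphs. \emph{Discrete Appl. Math.} 4 (1982), 47--74.

\end{thebibliography}

\end{document}
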